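\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ba}{\mathbf a}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ap}{Ap}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}{Conjecture}
\numberwithin{equation}{section}

\title[Betti numbers of monomial curves]{Optimal bounds for the periodicity and the size of Betti numbers of monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I(\ba)$ be the ideal of the affine monomial curve with exponents $\ba=(a_1<\cdots<a_n)$, and let $w=a_n-a_1$. Vu proved that the Betti numbers of $I(\ba+j)$ are periodic in $j$ with period $w$ for $j\gg0$. We prove that the periodicity holds as soon as $a_1+j>(w-1)(w-n+2)$, and that this bound is optimal for all $n\ge3$ and $w\ge n-1$. With no restriction on the shift, we prove that the $i$-th Betti number is at most $(i+1)\binom{w+1}{i+2}$, for the ideals of the curve, of its projective closure and of its tangent cone. This settles the width conjectures of Herzog and Stamate and of Caviglia, Moscariello and Sammartano.
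\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$, an integer $n\ge3$ and positive integers $\ba=(a_1<\cdots<a_n)$. Put $R=K[x_1,\dots,x_n]$, and let $I(\ba)$ be the kernel of the map $R\to K[t]$, $x_i\mapsto t^{a_i}$. We write $\bar I(\ba)\subset R[x_0]$ for its homogenization, $I^*(\ba)$ for the ideal of its forms of lowest degree, which defines the tangent cone, and $J(\ba)$ for the ideal generated by its homogeneous elements. Set
$$w=a_n-a_1,\qquad d=\gcd(a_2-a_1,\dots,a_n-a_1),\qquad D=w/d.$$
The number $w$ is the width of $\ba$. For an integer $j>-a_1$, put $\ba+j=(a_1+j,\dots,a_n+j)$. We write $\beta_i(M)=\dim_K\Tor_i^R(M,K)$, and $\beta_{i,l}(M)$ for the graded Betti numbers. For $\bar I(\ba)$ these are taken over $R[x_0]$.

Herzog and Srinivasan conjectured that $\beta_i(I(\ba+j))$ is eventually periodic in $j$ with period $w$. After the special cases in \cite{GSS,JS}, this was proved by Vu \cite[Theorem 1.1]{V}. His proof requires $j$ to exceed a bound which can be of order $w^4$. On the basis of experiments, he suggested that $j>w(n+\reg J(\ba))$ should suffice. Stamate \cite{S} obtained a quadratic bound for $n=3$. Conaway et al.\ \cite{C} proved that $a_1+j>w^2$ suffices for the number of generators $\beta_0$. Garc\'ia-Marco, Gimenez and Gonz\'alez-S\'anchez \cite{GGG} lowered the bound in one step of Vu's proof, the comparison of $I(\ba+j)$ with $\bar I(\ba+j)$. Herzog and Stamate \cite[Theorem 1.4]{HS} showed that $I(\ba+j)$ and $I^*(\ba+j)$ have the same Betti numbers for $j\gg0$. We prove the optimal bound, for all Betti numbers at once.

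\begin{Theorem}\label{main}
Assume that
\begin{equation}\label{bound}
a_1+j>(w-d)\min\{\reg J(\ba)-1,\ D-n+2\}.
\end{equation}
Then $\beta_i(I(\ba+j))=\beta_i(I(\ba+j+w))$ for all $i$, and the ideals $I(\ba+j)$, $\bar I(\ba+j)$ and $I^*(\ba+j)$ have the same total Betti numbers.

The bound is optimal. For all $n\ge3$, $d\ge1$ and $D\ge n-1$, there is a sequence $\ba$ with these invariants such that $a_1=(w-d)(D-n+2)$ and $\beta_0(I(\ba))<\beta_0(I(\ba+w))$.
\end{Theorem}

In particular, Vu's expectation is correct. The optimal condition in terms of $n$ and $w$ is $a_1+j>(w-1)(w-n+2)$, and in terms of $w$ alone it is $a_1+j>(w-1)^2$. By \cite{GLP}, the minimum in \eqref{bound} is always its first term, but we will not need this.

Vu showed that the Betti table of $\bar I(\ba+j)$ eventually consists of the table of $J(\ba)$ and a second part which moves with $j$. We identify the module behind the second part. Put $c_i=(a_i-a_1)/d$ and $b_i=D-c_i$. Let $\Gamma_1$ and $\Gamma_2$ be the semigroups generated by the $c_i$ and by the $b_i$. For $k\in\ZZ$, let
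\begin{equation}\label{defM}
M_k=\operatorname{span}_K\{X^rY^s:\ r\in\Gamma_1,\ s\in\Gamma_2,\ r+s+k\equiv0\bmod D\}.
\end{equation}
This is an $R$-module, with $x_i$ acting as $X^{c_i}Y^{b_i}$, and it depends only on $k$ modulo $D$. We show that $I(\ba+j)/J(\ba)\cong M_p$, where $p=(a_1+j)/\gcd(a_1+j,d)$, and that
$$\beta_i(I(\ba+j))=\beta_i(J(\ba))+\beta_i(M_p).$$
The formula holds in a range, often much larger than \eqref{bound}, which is read off from the Ap\'ery set defined in section \ref{notation} (see Theorem \ref{Aff}).

\begin{Example}
Let $\ba=(1,2,3,7,10)$, the running example of \cite{V}. Vu's bound is $j>2736$, and the bound of \cite{C} for $\beta_0$ is $j>80$. The Ap\'ery set consists of $(0,0)$ and
$$(1,8),\ (2,7),\ (6,3),\ (3,15),\ (4,14),\ (7,11),\ (8,10),\ (12,6),\ (5,22),\ (14,13).$$
Theorem \ref{Aff} gives periodicity when $a_1+j>14$ and $a_5+j>22$, that is, for $j\ge14$. This is exact: the semigroups generated by $\ba+13$ and $\ba+22$ have types $4$ and $5$, so their last Betti numbers differ. For $j=49$, the module $M_{50}$ is generated by $X^4$, $XY^3$ and $Y^{13}$. Multiplying by $X^{50}-Y^{59}$ gives the three inhomogeneous generators
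$$x_5^6-x_1^5x_3^2,\qquad x_4x_5^5-x_1^6x_2,\qquad x_3x_4^2x_5^4-x_1^8.$$
\end{Example}

Periodicity implies that the Betti numbers of $I(\ba)$ are bounded by a function of $w$. This led to the following conjecture \cite[Conjecture 2.1]{HS}.

\begin{Conjecture}[Herzog--Stamate]\label{Conj}
If $\ba$ minimally generates its semigroup, then $\beta_0(I^*(\ba))\le\binom{w+1}2$. Equality holds if and only if $\ba=(kw+1,kw+2,\dots,kw+w+1)$ for some $k\ge1$.
\end{Conjecture}

The conjecture is trivial for two generators. Caviglia, Moscariello and Sammartano \cite[Conjecture 1.3]{CMS} conjectured that $\beta_i(I(\ba))\le(i+1)\binom{w+1}{i+2}$ for all $i$, and the same inequality for $I^*(\ba)$ is asked in \cite[Problem 15]{MS}. For tangent cones, the inequality was known for arithmetic sequences \cite{HS} and for $n=3$ \cite{LTV}. For $I(\ba)$, it is proved in \cite{CMS} when $w\ge a_1-1$, and when $n=4$ and $w\ge40$. The best general estimate we know of, also from \cite{CMS}, is $\beta_i(I(\ba))\le\binom w{i+1}(3\mathrm e)^{\sqrt{2w}}$. Our second theorem proves these conjectures.

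\begin{Theorem}\label{width}
For every sequence $\ba$ and every $i\ge0$, each of $\beta_i(I(\ba))$, $\beta_i(\bar I(\ba))$ and $\beta_i(I^*(\ba))$ is at most
$$(i+1)\binom{D+1}{i+2}\le(i+1)\binom{w+1}{i+2}.$$
The last bound is attained for all $i$ by the sequences $(kw+1,\dots,kw+w+1)$ with $k\ge1$, and Conjecture \ref{Conj} holds.
\end{Theorem}

We do not determine the exact starting point or the least period for every individual sequence. Nor do we prove the finer comparison with the interval completion proposed in \cite[Conjecture 2.4]{HS}.

Section \ref{notation} fixes notation and proves two elementary lemmas. Section \ref{structure} describes $I(\ba+j)/J(\ba)$. Section \ref{proj} applies this description to projective curves. Section \ref{affine} treats affine curves and proves Theorem \ref{main}. Theorem \ref{width} is proved in section \ref{size}.

\section{Preliminaries}\label{notation}

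We keep the notation of the introduction and add the following.

\begin{itemize}
\item Let $\mm=(x_1,\dots,x_n)$, $J=J(\ba)$ and $h=D-n+1\ge0$.

\item Let $\bv_i=(c_i,b_i)$, so that $\bv_1=(0,D)$ and $\bv_n=(D,0)$. Let $S\subset\NN^2$ be the semigroup generated by $\bv_1,\dots,\bv_n$. Its two projections are $\Gamma_1$ and $\Gamma_2$. It generates the group $\Lambda=\{(r,s)\in\ZZ^2: D\mid r+s\}$.

\item For $\bu=(r,s)\in\Lambda$, put $\deg\bu=(r+s)/D$ and $\chi^{\bu}=X^rY^s$. The \emph{class} of $\bu$ is the residue of $r$ modulo $D$.

\item Let $A=K[S]\subset K[X,Y]$. A form lies in $I(\ba+j)$ if and only if it is in the kernel of the map $x_i\mapsto\chi^{\bv_i}$. Hence $A=R/J$ and $J(\ba+j)=J$ for all $j$. Note that $x_1$ acts as $Y^D$ and $x_n$ as $X^D$.

\item Write $\bu\preceq\bu'$ if $\bu'-\bu\in\NN\bv_1+\NN\bv_n$. This means that $\bu$ and $\bu'$ have the same class and $\bu\le\bu'$ in both coordinates.

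\item The \emph{Ap\'ery set} $\Ap$ is the set of $\preceq$-minimal elements of $S$. It indexes a basis of $A/(x_1,x_n)A$, and it is finite because $D\bv_i=b_i\bv_1+c_i\bv_n$. Let $N_1$ and $N_2$ be the largest first coordinate and the largest second coordinate of its elements.

\item Given $j$, let $g=\gcd(a_1+j,d)$ and
$$p=(a_1+j)/g,\qquad q=(a_n+j)/g,\qquad e=d/g,\qquad \bz=(-p,q).$$
Then $q=p+eD$ and $\gcd(p,e)=1$, and $\bz\in\Lambda$ has degree $e$. Replacing $j$ by $j+w$ leaves $g$ and $e$ unchanged, and adds $eD$ to $p$ and $q$.

\item When $j$ is fixed, we write $I$, $\bar I$, $I^*$ for the ideals of $\ba+j$, and $I^\circ$ for the ideal generated by the forms of highest degree of the elements of $I$. We have $R[x_0]/(\bar I,x_0)=R/I^\circ$, and $x_0$ is a nonzerodivisor modulo $\bar I$. Hence $\bar I$ and $I^\circ$ have the same graded Betti numbers.
\end{itemize}

The $n-1$ elements $0,\bv_2,\dots,\bv_{n-1}$ lie in distinct classes, and each is the least element of its class in $\Lambda\cap\NN^2$. We call the other $h$ classes \emph{missing}. Thus every element of $\Ap$ of degree at least $2$, and every element of $(\Lambda\cap\NN^2)\setminus S$, lies in a missing class.

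The first lemma is a known bound on reduction numbers (see \cite{HoS}). We include the proof.

\begin{Lemma}\label{degree}
Every element of $\Ap$ has degree at most $\min\{\reg J-1,h+1\}$. Consequently,
$$N_1,N_2\le(D-1)\min\{\reg J-1,\ D-n+2\}.$$
\end{Lemma}

\begin{proof}
The set $\Ap$ indexes a minimal generating set of $A$ over $K[x_1,x_n]$. By the description of regularity through local cohomology, $A$ has the same regularity over this ring as over $R$, namely $\reg J-1$. This gives the first bound on the degree.

Let $\bu=\bv_{i_1}+\cdots+\bv_{i_l}\in\Ap$. The partial sums $\bv_{i_1}+\cdots+\bv_{i_k}$ with $2\le k\le l$ also lie in $\Ap$, so their classes are missing. They increase in both coordinates and are incomparable for $\preceq$, so their classes are distinct. Hence $l-1\le h$. Finally, no $i_k$ equals $1$ or $n$, so both coordinates of $\bu$ are at most $(D-1)l$.
\end{proof}

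\begin{Lemma}\label{span}
For every $j>-a_1$, the following hold in $A$.
\begin{enumerate}
\item $I/J$ is spanned by the $\chi^{\bu}-\chi^{\bu+k\bz}$ with $k\ge1$ and $\bu,\bu+k\bz\in S$.
\item $I^*/J$ is spanned by the $\chi^{\bu}$, $\bu\in S$, with $\bu+k\bz\in S$ for some $k\ge1$.
\item $I^\circ/J$ is spanned by the $\chi^{\bu}$, $\bu\in S$, with $\bu-k\bz\in S$ for some $k\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Define $\varphi\colon\Lambda\to\ZZ$ by $\varphi(r,s)=p\deg(r,s)+er$. Then $\varphi(\bv_i)=(a_i+j)/g$, so $I/J$ is the kernel of the map $\chi^{\bu}\mapsto t^{g\varphi(\bu)}$. Since $\gcd(p,e)=1$, the kernel of $\varphi$ is $\ZZ\bz$. So an element of $A$ lies in $I/J$ if and only if its coefficients on each coset of $\ZZ\bz$ add up to zero. This proves (1).

Let $f\in I$ be nonzero. If its lowest form is not in $J$, then that form maps to the lowest form of the image $\bar f\in I/J$. If $\chi^{\bu}$ occurs in this form, then $\bar f$ involves another monomial $\chi^{\bu+k\bz}$, and $k\ge1$ because $\deg\bz>0$. Conversely, each binomial in (1) lifts to a binomial of $I$ whose lowest form maps to $\chi^{\bu}$. This proves (2), and (3) is proved in the same way.
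\end{proof}

\section{Structure of the modules $I(\ba+j)/J(\ba)$}\label{structure}

In this section, we identify the three quotients in Lemma \ref{span} with the module $M_p$ of \eqref{defM}. Note that $M_k$ is a finitely generated $A$-module, since $K[X,Y]$ is finite over $K[X^D,Y^D]$. Note also that $M_p=M_q$.

\begin{Lemma}\label{conductor}
If $k>N_1-D$, then $k\in\Gamma_1$ and $X^kM_k\subseteq A$. If $k>N_2-D$, then $k\in\Gamma_2$ and $Y^kM_k\subseteq A$.
\end{Lemma}

\begin{proof}
By symmetry, it suffices to prove the first statement. Let $X^rY^s\in M_k$. Since $s\in\Gamma_2$, there is a least $r'$ with $(r',s)\in S$. By minimality, $(r',s)\in\Ap+\NN\bv_1$, so $r'\le N_1<r+k+D$. Also $r'\equiv-s\equiv r+k$ modulo $D$. Therefore $r'\le r+k$, and $(r+k,s)\in(r',s)+\NN\bv_n\subseteq S$.

Since $\Gamma_2$ meets every residue class modulo $D$, the module $M_k$ contains a monomial $Y^s$. Then $(k,s)\in S$, so $k\in\Gamma_1$.
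\end{proof}

\begin{Proposition}\label{module}
If $p>N_1-D$ and $q>N_2-D$, then
$$I/J=(X^p-Y^q)M_p,\qquad I^*/J=X^pM_p,\qquad I^\circ/J=Y^qM_p.$$
In particular, all three are isomorphic to $M_p$ as $R$-modules.
\end{Proposition}

\begin{proof}
Let $X^rY^s\in M_p$. By Lemma \ref{conductor}, both $(r+p,s)$ and $(r,s+q)=(r+p,s)+\bz$ lie in $S$. By Lemma \ref{span}, each right-hand side is contained in the corresponding left-hand side.

Conversely, let $\bu=(r,s)\in S$ and $\bu+k\bz\in S$ with $k\ge1$. Then $s\in\Gamma_2$ and $r-kp\in\Gamma_1$. As $p\in\Gamma_1$, we get $r-p\in\Gamma_1$. Hence $m=X^{r-p}Y^s$ lies in $M_p$, and
$$\chi^{\bu}=X^pm,\qquad \chi^{\bu+\bz}=Y^qm.$$
In particular $\bu+\bz\in S$. By induction, all of $\bu,\bu+\bz,\dots,\bu+k\bz$ lie in $S$, and any two consecutive ones have this form. It follows that $\chi^{\bu}\in X^pM_p$, that $\chi^{\bu+k\bz}\in Y^qM_p$, and that $\chi^{\bu}-\chi^{\bu+k\bz}\in(X^p-Y^q)M_p$. Lemma \ref{span} now gives the reverse inclusions.
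\end{proof}

After one more step of length $D$, the Betti numbers add up without cancellation.

\begin{Proposition}\label{split}
Assume that $p>N_1$ and $q>N_2$. Let $L$ be one of $I$, $I^*$, $I^\circ$. Then for each $i\ge0$ the sequence
$$0\to\Tor_i^R(J,K)\to\Tor_i^R(L,K)\to\Tor_i^R(L/J,K)\to0$$
is exact.
\end{Proposition}

\begin{proof}
By Lemma \ref{conductor}, multiplication by $X^{p-D}$ and by $Y^{q-D}$ defines $R$-linear maps $M_p\to A$. The maps $M_p\to A$ given by
$$X^p=x_n\cdot X^{p-D}\qquad\text{and}\qquad Y^q=x_1\cdot Y^{q-D}$$
therefore induce zero on $\Tor^R(-,K)$, because $\mm$ annihilates these Tor modules. So does their difference. By Proposition \ref{module}, the inclusion $L/J\to A$ induces zero on $\Tor^R(-,K)$.

The sequence $0\to J\to L\to L/J\to0$ maps to $0\to J\to R\to A\to0$. Hence each connecting map $\Tor_{i+1}^R(L/J,K)\to\Tor_i^R(J,K)$ factors through the zero map $\Tor_{i+1}^R(L/J,K)\to\Tor_{i+1}^R(A,K)$.
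\end{proof}

\section{Periodicity for projective monomial curves}\label{proj}

We now obtain Vu's description of the Betti table of $\bar I(\ba+j)$ in a larger range, with the moving part made explicit. We regard $Y^qM_p$ as a graded ideal of $A$.

\begin{Theorem}\label{Per}
If $p>N_1$ and $q>N_2$, then for all $i$, $l$ and all $k\ge0$,
$$\beta_{i,l}(\bar I(\ba+j+kw))=\beta_{i,l}(J)+\beta_{i,l-ke}(Y^qM_p).$$
\end{Theorem}

\begin{proof}
Passing from $j$ to $j+kw$ adds $keD$ to $p$ and $q$. This preserves the hypothesis and the module $M_p$. By Proposition \ref{module},
$$I^\circ(\ba+j+kw)/J=Y^{q+keD}M_p=x_1^{ke}Y^qM_p\cong(Y^qM_p)(-ke).$$
For $L=I^\circ(\ba+j+kw)$ the sequence in Proposition \ref{split} is graded, and $L$ has the same graded Betti numbers as $\bar I(\ba+j+kw)$.
\end{proof}

\section{Periodicity for affine monomial curves}\label{affine}

In this section, we prove the formula for the total Betti numbers, and then show that the bound \eqref{bound} cannot be lowered.

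\begin{Theorem}\label{Aff}
Assume that $p>N_1$ and $q>N_2$. This holds in particular if $a_1+j>dN_1$ and $a_n+j>dN_2$. Then for all $i$,
$$\beta_i(I(\ba+j))=\beta_i(\bar I(\ba+j))=\beta_i(I^*(\ba+j))=\beta_i(J)+\beta_i(M_p),$$
and these numbers do not change when $j$ is replaced by $j+w$.
\end{Theorem}

\begin{proof}
The second sentence follows from $g\le d$. The formula follows from Propositions \ref{module} and \ref{split}. Replacing $j$ by $j+w$ increases $p$ and $q$ by a multiple of $D$, and so preserves the hypothesis and the module $M_p$.
\end{proof}

\begin{Corollary}
If $p>N_1$ and $q>N_2$, then $R/I^*(\ba+j)$ and $R[x_0]/\bar I(\ba+j)$ are Cohen--Macaulay.
\end{Corollary}

\begin{proof}
Both rings have codimension $n-1$. By Theorem \ref{Aff}, they have the same projective dimension as the one-dimensional domain $R/I(\ba+j)$, which is $n-1$.
\end{proof}

\begin{Proposition}\label{sharp}
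Let $n\ge3$, $d\ge1$ and $D\ge n-1$. Put
$$(c_1,\dots,c_n)=(0,1,\dots,n-3,D-1,D),\qquad p=(D-1)(D-n+2),$$
and $a_i=d(p+c_i)$. Then $\beta_0(I(\ba))<\beta_0(I(\ba+w))$.
\end{Proposition}

\begin{proof}
Take $j=0$. Then $g=d$, so the notation $p$ agrees with that of section \ref{notation}. We have $p=(D-1)(h+1)$ and $q=p+D$, and $N_1,N_2\le p$ by Lemma \ref{degree}. Theorem \ref{Aff} applies to $\ba+w$ and gives
$$\beta_0(I(\ba+w))=\beta_0(J)+\beta_0(M_p).$$
Proposition \ref{module} applies to $I=I(\ba)$ and gives an exact sequence
$$J/\mm J\to I/\mm I\to M_p/\mm M_p\to0.$$
It suffices to show that the first map is not injective.

Since $b_n=0$, $b_{n-1}=1$ and $b_{n-2}=h+2$, the binomial
$$f=x_{n-1}^{h+2}-x_{n-2}x_n^{h+1}$$
lies in $J$. For the same reason, $x_{n-1}^{h+1}$ is the only monomial of $R$ which maps to $\chi^{(h+1)\bv_{n-1}}$. So it occurs in no element of $J$, and $x_{n-1}^{h+2}$ occurs in no element of $\mm J$. Thus $f\notin\mm J$.

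On the other hand, $(h+1)(p+D-1)=(h+2)p$, so $x_{n-1}^{h+1}-x_1^{h+2}\in I$. Moreover, there is a monomial $u$ with $x_{n-2}x_n^{h+1}\equiv x_1u$ modulo $\mm I$. For $n=3$, take $u=x_3^{h+1}$. For $n\ge4$, we have $c_2=1$ and $(h+1)(p+D)=p+(h+1)(p+1)$, so $x_n^{h+1}-x_1x_2^{h+1}\in I$ and we take $u=x_{n-2}x_2^{h+1}$. In both cases
$$f\equiv x_1(x_1^{h+1}x_{n-1}-u)\pmod{\mm I}.$$
The right-hand side lies in the prime ideal $I$, and $x_1\notin I$. Hence its second factor lies in $I$, and $f\in\mm I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{degree}, condition \eqref{bound} implies $a_1+j>dN_1$ and $a_n+j>dN_2$. So the first part follows from Theorem \ref{Aff}. The second part is Proposition \ref{sharp}.
\end{proof}

\section{Bounds for the Betti numbers of monomial curves}\label{size}

In this section, we prove Theorem \ref{width}. We take $j=0$ and make no assumption on $p$ and $q$. We bound the Koszul homology of $R/I^*$ and $R/I^\circ$ with respect to $x_1,x_n$ by counting in each missing class separately.

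Number the missing classes by $t=0,\dots,h-1$. Let $\lambda_t\ge2$ be the least degree of an element of $S$ in the $t$-th class, and choose the numbering so that $\lambda_0\le\cdots\le\lambda_{h-1}$. Let $\nu_t$ be the number of elements of $\Ap$ in the $t$-th class.

We use Kneser's theorem \cite{K}: if $U$ and $C$ are nonempty subsets of a finite abelian group and $W$ is the stabilizer of $U+C$, then $|U+C|\ge|U+W|+|C+W|-|W|$.

\begin{Lemma}\label{growth}
If $n=3$, then $\lambda_t=t+2$ and $\nu_t=1$. If $n\ge4$, then $2\lambda_t\le t+4$.
\end{Lemma}

\begin{proof}
Let $C\subseteq\ZZ/D\ZZ$ be the set of residues of $c_1,\dots,c_n$. It has $n-1$ elements, contains $0$, and generates the group. The $l$-fold sumset $lC$ is the set of classes which contain an element of $S$ of degree at most $l$.

If $n=3$, then $|lC|=l+1$ for $l<D$, so $\lambda_t=t+2$. The elements of $\Ap$ are multiples of $\bv_2$, and two such multiples in the same class are comparable. So $\nu_t=1$.

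Let $n\ge4$ and $2\le l<\lambda_t$. Then $lC$ is not the whole group, so its stabilizer $W$ is a proper subgroup. By Kneser's theorem,
$$|lC|-|(l-1)C|\ge|C+W|-|W|.$$
If $W=0$, the right-hand side is $n-2\ge2$. Otherwise $C$ meets at least two cosets of $W$, and the right-hand side is at least $|W|\ge2$. Thus each value $l=2,\dots,\lambda_t-1$ occurs at least twice among $\lambda_0,\dots,\lambda_{t-1}$. Hence $t\ge2(\lambda_t-2)$.
\end{proof}

\begin{Lemma}\label{antichain}
We have $\nu_t\le\lambda_t$. Every $\preceq$-antichain in $(\Lambda\cap\NN^2)\setminus S$ has at most $\sum_t(\lambda_t-1)$ elements.
\end{Lemma}

\begin{proof}
Let the $t$-th missing class be that of $\rho$, where $0<\rho<D$. Its elements in $\NN^2$ are
$$(\rho,D-\rho)+\alpha\bv_1+\gamma\bv_n,\qquad(\alpha,\gamma)\in\NN^2,$$
and such an element has degree $1+\alpha+\gamma$. Choose $\bu_0\in S$ of degree $\lambda_t$ in this class, with coordinates $(\alpha_0,\gamma_0)$. An element $\bu$ of the class with $\bu_0\not\preceq\bu$ has $\alpha<\alpha_0$ or $\gamma<\gamma_0$. An antichain contains at most one element with a given $\alpha$, and at most one with a given $\gamma$. So an antichain of such elements has size at most $\alpha_0+\gamma_0=\lambda_t-1$.

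This applies to the elements of $\Ap\setminus\{\bu_0\}$ in the class, and to any antichain in the class which avoids $S$. Both statements follow, since $(\Lambda\cap\NN^2)\setminus S$ meets only missing classes.
\end{proof}

The next lemma is where we control the possible failure of the Cohen--Macaulay property.

\begin{Lemma}\label{socle}
Let $G=R/I^*$ or $G=R/I^\circ$. Then $G$ is a finitely generated torsion module over $K[x_1,x_n]$, and
$$\dim_K\bigl(0:_G(x_1,x_n)\bigr)\le\sum_t(\lambda_t-1).$$
\end{Lemma}

\begin{proof}
The ring $G$ is a quotient of $A$, which is finite over $K[x_1,x_n]$. Since $p\bv_n+D\bz=q\bv_1$, Lemma \ref{span} gives $x_n^p\in I^*$ and $x_1^q\in I^\circ$. So $G$ is torsion.

Let $G=R/I^*$. By Lemma \ref{span}, $G$ has a basis consisting of the $\chi^{\bu}$ with $\bu\in S$ and $\bu+k\bz\notin S$ for all $k\ge1$. Let $Z$ be the set of those $\bu$ for which, in addition, $x_1\chi^{\bu}=x_n\chi^{\bu}=0$ in $G$. Then $Z$ is a $\preceq$-antichain, and it indexes a basis of $0:_G(x_1,x_n)$.

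Let $\bu=(r,s)\in Z$. Since $x_1\chi^{\bu}=0$, we have $\bu+\bv_1+k\bz\in S$ for some $k\ge1$. The first coordinate of this element is $r-kp$, so $r\ge p$. Hence $\bu+\bz=(r-p,s+q)$ lies in $\NN^2$, and it does not lie in $S$. Thus $Z+\bz$ is an antichain in $(\Lambda\cap\NN^2)\setminus S$, and Lemma \ref{antichain} applies.

For $G=R/I^\circ$, define $Z$ in the same way with $-\bz$ in place of $\bz$. Now $x_n\chi^{\bu}=0$ gives $s\ge q$, so $Z-\bz$ is an antichain in $(\Lambda\cap\NN^2)\setminus S$.
\end{proof}

As in \cite{CMS}, we estimate the Betti numbers of an Artinian quotient by passing to a lexsegment ideal. Recall that a proper homogeneous ideal of a polynomial ring has the same Hilbert function as a lexsegment ideal $\mathcal L$. By the theorem of Bigatti, Hulett and Pardue \cite{B,H,P}, its Betti numbers are at most those of $\mathcal L$, in any characteristic. By Eliahou and Kervaire \cite{EK},
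$$\beta_i(\mathcal L)=\sum_v\binom{\max(v)-1}{i}.$$
Here $v$ runs over the minimal monomial generators of $\mathcal L$, and $\max(v)$ is the largest index of a variable dividing $v$.

\begin{Lemma}\label{lex}
Let $E=\bigoplus_lE_l$ be a nonzero Artinian graded quotient of $Q=K[y_1,\dots,y_m]$, where $m\ge1$. Then for all $i\ge0$,
$$\beta_{i+1}^Q(E)+\binom mi\dim_KE\le\sum_{k=1}^{m+1}k\binom{k-1}i+\binom mi\sum_{l\ge2}\frac{m+l}{l+1}\dim_KE_l.$$
\end{Lemma}

\begin{proof}
We may assume that $E=Q/\mathcal L$, where $\mathcal L$ is a lexsegment ideal for $y_1>\cdots>y_m$. For $1\le k\le m+1$, let $\ell_k$ be the number of monomials in $y_1,\dots,y_{k-1}$ which are not in $\mathcal L$. Thus $\ell_{m+1}=\dim_KE$. A minimal generator $v$ with $\max(v)=k$ has the form $uy_k^a$, where $u$ is one of these $\ell_k$ monomials, and $u$ determines $v$. So the left-hand side is at most
$$\sum_{k=1}^{m+1}\ell_k\binom{k-1}i.$$

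Monomials of degree at most $1$ contribute at most $k$ to $\ell_k$. For $l\ge2$, let $U$ be the set of monomials of degree $l$ outside $\mathcal L$. A monomial $u\in U$ is counted in $\ell_k$ for $m+1-\max(u)$ values of $k$, each time with weight $\binom{k-1}i\le\binom mi$. The sum of the numbers $m+1-\max(u)$ over $U$ is the cardinality of
$$V=\{uy_k:\ u\in U,\ \max(u)\le k\le m\}.$$
It remains to show that $(l+1)|V|\le(m+l)|U|$.

Let $v=uy_k\in V$, and let $y_a$ divide $v$. Then $a\le k$, so $v/y_a$ is lexicographically at most $u$. Hence $v/y_a\in U$. Writing $\deg_a$ for the exponent of $y_a$, we get
$$(l+1)|V|=\sum_{v\in V}\sum_{a=1}^m\deg_av\le\sum_{u\in U}\sum_{a=1}^m(\deg_au+1)=(m+l)|U|.\qedhere$$
\end{proof}

\begin{Proposition}\label{estimate}
Let $L=I^*$ or $L=I^\circ$. Then $\beta_i(L)\le(i+1)\binom{D+1}{i+2}$ for all $i\ge0$. If $h>0$, the inequality is strict for $i=0$.
\end{Proposition}

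\begin{proof}
Let $G=R/L$ and $Q=K[x_2,\dots,x_{n-1}]$. Let $H_0,H_1,H_2$ be the Koszul homology modules of $G$ with respect to $x_1,x_n$. They are $Q$-modules of finite length, with $H_0=G/(x_1,x_n)G$ and $H_2=0:_G(x_1,x_n)$. Since $G$ has rank zero over $K[x_1,x_n]$, we have
$$\dim_KH_1=\dim_KH_0+\dim_KH_2.$$
The Koszul complex on $x_1,\dots,x_n$ is the tensor product of those on $x_1,x_n$ and on $x_2,\dots,x_{n-1}$. This gives a spectral sequence $\Tor_a^Q(H_b,K)\Rightarrow\Tor_{a+b}^R(G,K)$. Also, $\beta_a^Q(H_b)\le\binom{n-2}a\dim_KH_b$, by the Koszul complex over $Q$. Therefore
\begin{align*}
\beta_i(L)=\beta_{i+1}(G)&\le\beta_{i+1}^Q(H_0)+\binom{n-2}i\dim_KH_1+\binom{n-2}{i-1}\dim_KH_2\\
&=\beta_{i+1}^Q(H_0)+\binom{n-2}i\dim_KH_0+\binom{n-1}i\dim_KH_2.
\end{align*}

The ring $H_0$ is a graded quotient of $A/(x_1,x_n)A$. In degrees at least $2$, the latter has $\nu_t$ basis elements in the $t$-th missing class, all of degree at least $\lambda_t$, and no others. The function $(n-2+l)/(l+1)$ is nonincreasing in $l$. Lemma \ref{lex} with $m=n-2$ and Lemma \ref{socle} now give
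\begin{equation}\label{theta}
\beta_i(L)\le\sum_{k=1}^{n-1}k\binom{k-1}i+\binom{n-1}i\sum_{t=0}^{h-1}\theta_t,
\end{equation}
where
$$\theta_t=\nu_t\,\frac{n-2+\lambda_t}{\lambda_t+1}+\lambda_t-1.$$

We claim that $\theta_t<n+t$. If $n=3$, then $\theta_t=t+2$ by Lemma \ref{growth}. If $n\ge4$, then Lemmas \ref{antichain} and \ref{growth} give
$$\theta_t\le\lambda_t+(n-3)\frac{\lambda_t}{\lambda_t+1}+\lambda_t-1<2\lambda_t+n-4\le n+t.$$
As $t$ runs from $0$ to $h-1$, the number $k=n+t$ runs from $n$ to $D$, and $\binom{n-1}i\le\binom{k-1}i$. So \eqref{theta} yields
$$\beta_i(L)\le\sum_{k=1}^Dk\binom{k-1}i=(i+1)\sum_{k=1}^D\binom k{i+1}=(i+1)\binom{D+1}{i+2}.$$
For $i=0$ and $h>0$, the inequality is strict because $\theta_0<n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
We have $\beta_i(\bar I)=\beta_i(I^\circ)$. Setting $x_0=1$ in a free resolution of $\bar I$ gives a free resolution of $I$, so $\beta_i(I)\le\beta_i(\bar I)$. The inequalities therefore follow from Proposition \ref{estimate}.

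It remains to treat the case of equality. Assume that $\ba$ minimally generates its semigroup and that $\beta_0(I^*)=\binom{w+1}2$. By Proposition \ref{estimate}, $d=1$ and $h=0$, so $\ba=(p,p+1,\dots,p+w)$. Minimality forces $p>w$, since otherwise $2p$ occurs in $\ba$.

Now consider any sequence $(p,p+1,\dots,p+w)$ with $p>w$. Then $\Gamma_1=\Gamma_2=\NN$ and $N_1=N_2=w-1$, so Theorem \ref{Aff} applies. The ideal $J$ defines the rational normal curve of degree $w$, so $\beta_i(J)=(i+1)\binom w{i+2}$. Let $0\le\rho<w$ satisfy $\rho\equiv-p$ modulo $w$. Then $M_p$ is minimally generated by the $\rho+1$ monomials $X^rY^s$ with $r+s=\rho$. Hence
$$\beta_0(I^*)=\binom w2+\rho+1.$$
This equals $\binom{w+1}2$ if and only if $\rho=w-1$, that is, $p\equiv1$ modulo $w$. This proves Conjecture \ref{Conj}.

Finally, let $\rho=w-1$. Then $M_p$ is free over $K[x_1,x_n]$, with basis the $w$ monomials $X^rY^s$ with $r+s=w-1$. So $M_p/(x_1,x_n)M_p\cong K^w$ as a module over $K[x_2,\dots,x_{n-1}]$, and $\beta_i(M_p)=w\binom{w-1}i=(i+1)\binom w{i+1}$. By Theorem \ref{Aff}, the $i$-th Betti number of each of $I$, $\bar I$ and $I^*$ is
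$$(i+1)\binom w{i+2}+(i+1)\binom w{i+1}=(i+1)\binom{w+1}{i+2}.\qedhere$$
\end{proof}

\end{document}
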